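\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Exact simulation of diffusion bridges from unconditioned paths\\ at asymptotically optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion run forwards from $a$ and an independent copy run backwards from $b$, joined where they first meet, are known to give an approximate diffusion bridge. We show that one comparison of end points removes the bias: if the two paths meet and are in the same order at both ends of the time interval, then the joined path is an exact bridge. This holds for non-explosive one-dimensional diffusions with any speed measure, and it gives independent draws without a Markov chain Monte Carlo correction. The acceptance probability is always at least half of the best that an exact rejection rule for the same proposal can attain. A second exact sampler, which also uses unconditioned paths only, has expected total simulated time $(1+o(1))\Delta$ on an interval of length $\Delta$, for every ergodic diffusion. We prove that no exact sampler based on unconditioned paths can improve the constant $1$, and that linear cost is impossible for some transient and some null recurrent diffusions.
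\end{abstract}

\section{Introduction}

The purpose of this paper is to simulate bridges of one-dimensional diffusions exactly, using nothing but unconditioned sample paths, and to determine how much simulation this takes. Bridges are the missing data when a diffusion is observed at discrete times, and they have to be drawn repeatedly in the EM-algorithm and in the Gibbs sampler; see Roberts and Stramer \cite{RS}.

Our starting point is the construction of Bladt and S{\o}rensen \cite{BS}. Let $X^1$ and $X^2$ be independent copies of the diffusion, started at $a$ and $b$. Follow $X^1_t$ until it meets $X^2_{\Delta-t}$, and follow the latter from then on. The resulting path $Z$ goes from $a$ to $b$ in time $\Delta$, but it is not a bridge. Theorem 2.1 of \cite{BS}, as corrected by Bladt, Mider and S{\o}rensen \cite{BMS}, states that for a finite speed measure $Z$ is distributed as a bridge conditioned on being hit by an independent stationary diffusion. We prove that $Z$ is an exact bridge if it is kept only when
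\[
(X^1_\Delta-b)(X^2_\Delta-a)<0,
\]
and that the speed measure need not be finite.

The bias of $Z$ has so far been removed by Markov chain Monte Carlo. A pseudo-marginal algorithm was given in \cite{BS,BMS} and extended to higher dimensions by Bladt, Finch and S{\o}rensen \cite{BFS}. Jenkins, Pollock, Roberts and S{\o}rensen \cite{JPRS} showed how to run it without discretization error; they also point out that it is not geometrically ergodic. These algorithms assume ergodicity. Each iteration has a cost linear in $\Delta$, but the bridge law is reached only in the limit of many iterations. Exact independent draws are provided by the algorithms of Beskos, Papaspiliopoulos and Roberts \cite{BPR6,BPR8}, whose cost typically grows exponentially with $\Delta$. They are also provided by the recent algorithm of Blanchet, Jin and Liu \cite{BJL}, which covers uniformly elliptic multivariate diffusions with bounded $C^1$ coefficients at a cost polynomial in $\Delta$. Both of these approaches evaluate the coefficients and need bounds on them. Our samplers never evaluate the coefficients and require neither smoothness nor bounds.

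We measure cost by the total length $T$ of all the unconditioned paths that are simulated. For an ergodic diffusion the end point test has cost linear in $\Delta$, and no rejection rule for the proposal $Z$ can be more than twice as efficient. However, no such rule has an acceptance probability that tends to one. We therefore construct a second sampler, which is exact for all diffusions and satisfies
\[
E T=(1+o(1))\Delta\qquad\text{as }\Delta\to\infty
\]
for all ergodic ones. Thus an exact bridge costs asymptotically the same as one unconditioned path. We show that this is optimal among exact samplers that see the diffusion only through its paths, and that ergodicity cannot be weakened to recurrence.

Several of our tools are classical. Exchanging two paths at a meeting time is the device of Karlin and McGregor \cite{KM}. The second sampler uses Kac's decomposition of an invariant measure according to a return time \cite{Kac}. It also arranges for an unknown constant to cancel between two branches, in the spirit of the two-coin algorithm of Gon\c{c}alves, {\L}atuszy\'nski and Roberts \cite{GLR}. The lower bounds use the change-of-measure argument of sequential analysis, as in Kaufmann, Capp\'e and Garivier \cite{KCG}.

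Section \ref{sec2} contains the two samplers and the optimality results. Acceptance probabilities are calculated for two examples in Section \ref{sec3}. Section \ref{sec4} bounds the average work per observation in likelihood inference, and Section \ref{sec5} concludes.

\section{Diffusion bridge simulation}\label{sec2}

\subsection{Exact bridge simulation from two paths}\label{sec21}

Consider a diffusion on an open interval $I=(\ell,r)$ that solves
\begin{equation}\label{sde}
\dd X_t=\alpha(X_t)\,\dd t+\sigma(X_t)\,\dd W_t .
\end{equation}
Throughout, $\alpha$ and $\sigma>0$ are Borel functions, $(1+|\alpha|)/\sigma^2$ is locally integrable, and the boundaries are not reached in finite time. The speed measure, which may be rescaled by any constant, is
\[
m(\dd x)=\frac1{\sigma^2(x)}\exp\Bigl(2\int^x\frac{\alpha(y)}{\sigma^2(y)}\,\dd y\Bigr)\dd x .
\]
The transition density $q_t(x,y)$ with respect to $m$ is jointly continuous, strictly positive and symmetric in $x$ and $y$. The same is true on an open subinterval $J$ of the density $q^J_t$ of the process killed on leaving $J$; see \cite[Section 4.11]{IM} and \cite[Chapter II]{BoSa}. Write $P_x$ for the law of the diffusion started at $x$, and put $P_m=\int P_x\,m(\dd x)$. The measure $P_m$ may be infinite. It is invariant under time shifts and under time reversal of any bounded interval.

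Let $Q^t_{x,y}$ be $q_t(x,y)$ times the law of the $(0,x,t,y)$-bridge. We use the following standard properties of these measures on continuous paths; see Fitzsimmons, Pitman and Yor \cite{FPY}.
\begin{itemize}
\item[(B1)] On $[0,t]$ we have $P_x=\int Q^t_{x,y}\,m(\dd y)$, and time reversal maps $Q^t_{x,y}$ to $Q^t_{y,x}$.
\item[(B2)] Let $u<t$. For the path $z$ up to time $u$, the measure $Q^t_{x,y}$ has density $q_{t-u}(z_u,y)$ with respect to $P_x$. Moreover, $Q^t_{x,y}$ is the image of $\int Q^u_{x,w}\otimes Q^{t-u}_{w,y}\,m(\dd w)$ under concatenation.
\end{itemize}

Fix $a,b\in I$ and $\Delta>0$. Let $X^1$ and $X^2$ be independent with laws $P_a$ and $P_b$, and put $\bar X_t=X^2_{\Delta-t}$. Two paths \emph{meet} at time $t$ if they have the same value at $t$. The \emph{splice} at a meeting time $\theta$ of $X^1$ and $\bar X$ is the path that equals $X^1$ up to time $\theta$ and $\bar X$ on $[\theta,\Delta]$.

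\begin{theo}\label{main}
Let $\tau=\inf\{t\in[0,\Delta]:X^1_t=\bar X_t\}$, with $\inf\emptyset=\infty$, and let $Z$ be the splice at $\tau$. Define
\[
A=\bigl\{\tau\le\Delta,\ (X^1_\Delta-b)(X^2_\Delta-a)<0\bigr\}.
\]
Then, conditionally on $A$, the process $Z$ is exactly a $(0,a,\Delta,b)$-bridge. Moreover,
\begin{equation}\label{acc}
P(A)=q_\Delta(a,b)\,c_\Delta(a,b)>0,\qquad\text{where}\quad c_\Delta(a,b)=P_m\bigl((v_0-a)(v_\Delta-b)<0\bigr)
\end{equation}
and $v$ denotes the canonical path.
\end{theo}

The first sampler simulates pairs $(X^1,X^2)$ until $A$ occurs. We call each attempt a \emph{trial}. The proof of the theorem rests on a lemma about the joint law of the splice and the two pieces that are discarded.

\begin{lem}\label{swap}
On the event that $X^1$ and $\bar X$ meet, let $\theta$ be their first meeting time. Let $Z$ be the splice at $\theta$, and let $V$ equal $\bar X$ on $[0,\theta]$ and $X^1$ on $[\theta,\Delta]$. Then for every measurable $G\ge0$,
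\begin{equation}\label{swapeq}
E\bigl[G(Z,V);\ \tau\le\Delta\bigr]=\iint G(z,v)\,1\{v\text{ meets }z\}\,Q^\Delta_{a,b}(\dd z)\,P_m(\dd v).
\end{equation}
The same identity holds if $\theta$ is the last meeting time.
\end{lem}

\begin{proof}
For a pair of paths $(\omega,\omega')$ that meet, let $\tau$ be the first meeting time, and let $S$ exchange the parts after $\tau$. The map $S$ is an involution that leaves $\tau$ unchanged. By the strong Markov property of the pair, it preserves the restriction of $P_x\otimes P_{x'}$ to $\{\tau\le u\}$.

Let $u\le t<\Delta$, and let $G$ depend only on the paths up to time $t$. On $\{\tau\le u\}$ the map $S$ interchanges $\omega_t$ and $\omega'_t$. Hence, by (B2),
\begin{align*}
\int_{\tau\le u}G\circ S\ \dd(Q^\Delta_{x,y}\otimes Q^\Delta_{x',y'})
&=\int_{\tau\le u}(G\circ S)\,q_{\Delta-t}(\omega_t,y)\,q_{\Delta-t}(\omega'_t,y')\,\dd(P_x\otimes P_{x'})\\
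&=\int_{\tau\le u}G\,q_{\Delta-t}(\omega'_t,y)\,q_{\Delta-t}(\omega_t,y')\,\dd(P_x\otimes P_{x'})\\
&=\int_{\tau\le u}G\ \dd(Q^\Delta_{x,y'}\otimes Q^\Delta_{x',y}).
\end{align*}
As $t$ varies, such functions $G$ determine a finite measure on pairs of continuous paths. The equality of the first and last integrals therefore holds for all $G$. If $y\ne y'$, there is no meeting at time $\Delta$, and letting $u\uparrow\Delta$ gives the equality on $\{\tau\le\Delta\}$.

By (B1), the law of $(X^1,\bar X)$ is $\iint Q^\Delta_{a,y}\otimes Q^\Delta_{x',b}\,m(\dd y)m(\dd x')$. On the set of pairs that meet, $S$ thus carries this law to
\[
Q^\Delta_{a,b}\otimes\iint Q^\Delta_{x',y}\,m(\dd y)m(\dd x')=Q^\Delta_{a,b}\otimes P_m .
\]
This proves (\ref{swapeq}). For the last meeting time, reverse time and interchange the roles of $(X^1,a)$ and $(X^2,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
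We have $V_0=X^2_\Delta$ and $V_\Delta=X^1_\Delta$. So $A$ is the event that $\tau\le\Delta$ and $(V_0-a)(V_\Delta-b)<0$. By the intermediate value theorem, a path $v$ with $(v_0-a)(v_\Delta-b)<0$ meets \emph{every} continuous path from $a$ to $b$. The indicator in (\ref{swapeq}) is therefore equal to one for such $v$, and
\[
P(Z\in\cdot\,,\ A)=c_\Delta(a,b)\,Q^\Delta_{a,b}.
\]
The constant is positive because $q_\Delta>0$, and it is finite because the left-hand side is a finite measure.
\end{proof}

If $G$ in (\ref{swapeq}) depends on $z$ only, we obtain
\begin{equation}\label{weight}
P(Z\in\dd z,\ \tau\le\Delta)=h(z)\,Q^\Delta_{a,b}(\dd z),\qquad h(z)=P_m(v\text{ meets }z).
\end{equation}
For finite $m$ this is the theorem of \cite{BS,BMS}. The end point test replaces the weight $h(z)$ by a weight that does not depend on $z$.

\begin{remark}
As in Theorem 2.1 of \cite{BS}, our statements concern continuous paths. An implementation by a discretization scheme inherits the error of that scheme. For a class of diffusions, \cite{JPRS} shows how to simulate the paths and decide whether they meet without such error. We do not count the arithmetic operations needed for this.
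\end{remark}

\subsection{The best acceptance probability}\label{sec22}

An \emph{exact rejection rule} accepts the proposal $Z$ of Theorem \ref{main} with a probability that is a function of $(X^1,X^2)$ and vanishes on $\{\tau=\infty\}$, in such a way that an accepted path is a bridge. The function may depend on the diffusion in any way, for instance through its transition density. Let $p^*$ be the supremum of the acceptance probabilities of such rules.

\begin{theo}\label{two}
For every diffusion and all $a$, $b$ and $\Delta$,
\[
P(A)\le p^*=q_\Delta(a,b)\inf_z h(z)\le 2P(A),
\]
where the infimum is over the continuous paths from $a$ to $b$. For Brownian motion with $a=b$ we have $p^*=2P(A)$.
\end{theo}

\begin{proof}
The first inequality is Theorem \ref{main}. For a non-degenerate compact interval $K\subset I$, stationarity and the strong Markov property give
\[
(\Delta+1)\,m(K)\ge P_m(v\text{ visits }K\text{ in }[0,\Delta])\,\inf_{x\in K}E_x\int_0^1 1_K(X_t)\,\dd t .
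\]
The infimum is positive, since $q$ is continuous and positive. Hence
\begin{equation}\label{fin}
P_m(v\text{ visits }K\text{ in }[0,\Delta])<\infty .
\end{equation}
It follows that $h$ is finite and, by Fatou's lemma, upper semicontinuous in the uniform norm.

Every uniform neighbourhood of a path $z$ from $a$ to $b$ has positive $Q^\Delta_{a,b}$-measure. To see this, choose times $0=t_0<\dots<t_j=\Delta$ and short open intervals $J_i\supset z([t_{i-1},t_i])$. The measure of the paths that stay in $J_i$ during $[t_{i-1},t_i]$ for every $i$ is the integral of $\prod_i q^{J_i}_{t_i-t_{i-1}}(x_{i-1},x_i)$ over $x_i\in J_i\cap J_{i+1}$, with $x_0=a$ and $x_j=b$. This is positive.

If an exact rule has acceptance probability $p$, then (\ref{weight}) gives $h\ge p/q_\Delta(a,b)$ almost everywhere. The set where this fails is open, so it is empty. Conversely, accepting with probability $(\inf h)/h(Z)$ is an exact rule. This proves the formula for $p^*$.

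We now show that $\inf h\le2c_\Delta(a,b)$. For $t<\Delta$ put $u_t(x)=P_x(X_{\Delta-t}>b)$. This function is jointly continuous by Scheff\'e's lemma. It is also strictly increasing in $x$. Indeed, for $x<x'$, let independent copies from $x$ and $x'$ coalesce when they meet. Then $u_t(x')-u_t(x)$ is the probability that they do not meet and end on opposite sides of $b$, and this is positive by (B1) and the support property just proved.

Choose $K=[k_1,k_2]\subset I$ with $a$ and $b$ in its interior. Let $\xi(t)$ be the unique point of $K$ that minimizes $|u_t(\cdot)-\frac12|$. Then $\xi$ is continuous. Since $u_t(x)\to1\{x>b\}$ for $x\ne b$ as $t\uparrow\Delta$, it extends continuously by $\xi(\Delta)=b$. Furthermore,
\begin{equation}\label{med}
u_t(\xi(t))\ge\tfrac12\ \text{ unless }\xi(t)=k_2,\qquad u_t(\xi(t))\le\tfrac12\ \text{ unless }\xi(t)=k_1 .
\end{equation}
Let $\Gamma$ be the graph of $\xi$ together with the vertical segment from $(0,a)$ to $(0,\xi(0))$. Let $z^j$ go linearly from $a$ to $\xi(1/j)$ during $[0,1/j]$ and equal $\xi$ afterwards. A path whose graph avoids $\Gamma$ does not meet $z^j$ for large $j$. By (\ref{fin}) and Fatou's lemma,
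\[
\inf h\le P_m(\text{the graph of }v\text{ intersects }\Gamma).
\]

Suppose that $v_0=x<a$, that $v_\Delta\ne b$, and that the graph of $v$ intersects $\Gamma$. By (\ref{med}), either $v$ visits $k_2$, or $u_t(v_t)\ge\frac12$ for some $t<\Delta$. This includes an intersection with the vertical segment, for then $\xi(0)\le x<k_2$ and so $u_0(x)\ge\frac12$. Under $P_x$ the process $u_t(v_t)$ is a non-negative continuous martingale with mean $P_x(v_\Delta>b)$. Doob's inequality gives
\[
P_x(\text{the graph of }v\text{ intersects }\Gamma)\le2P_x(v_\Delta>b)+P_x(v\text{ visits }k_2),\qquad x<a .
\]
For $x>a$, the martingale $1-u_t(v_t)$ gives the bound $2P_x(v_\Delta<b)+P_x(v\text{ visits }k_1)$ in the same way. Integration over $x$ yields
\[
\inf h\le2c_\Delta(a,b)+\sum_{i=1}^2P_m(v\text{ visits both }a\text{ and }k_i\text{ in }[0,\Delta]).
\]
By (\ref{fin}) and dominated convergence, the sum tends to zero as $K\uparrow I$.

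Finally, consider Brownian motion with $a=b=0$, and take $m$ to be Lebesgue measure. Then $c_\Delta(0,0)=E|W_\Delta|=E\max W$, and $h(z)$ is the expected length of the range of $z-W$. By symmetry of $W$,
\[
h(z)=E\max(W+z)+E\max(W-z)\ge2E\max W=2c_\Delta(0,0).
\]
This is the one-dimensional case of an inequality of Peres and Sousi \cite{PS}.
\end{proof}

\subsection{Long time intervals}\label{sec23}

The diffusion is ergodic when $m$ is finite. In that case we always normalize $m$ to a probability measure and denote its distribution function by $F$. The transition operators $\Pi_t$ are non-negative self-adjoint contractions on $L^2(m)$, and their only invariant functions are the constants. Since $q_t(x,y)=\langle q_1(x,\cdot),\Pi_{t-2}\,q_1(y,\cdot)\rangle$, the spectral theorem gives
\begin{equation}\label{qlim}
q_t(x,y)\to1\qquad\text{as }t\to\infty .
\end{equation}
There is a spectral gap $\lambda>0$ if $\|\Pi_tf\|\le e^{-\lambda t}\|f\|$ whenever $\int f\,\dd m=0$. In that case the error in (\ref{qlim}) is $O(e^{-\lambda t})$.

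By (\ref{acc}), (\ref{qlim}) and Scheff\'e's lemma,
\[
P(A)\to F(a)+F(b)-2F(a)F(b)>0\qquad\text{as }\Delta\to\infty .
\]
The cost $2\Delta/P(A)$ of the first sampler is therefore linear in $\Delta$. The constant is large, however, if $a$ and $b$ lie far out in the same tail. No rejection rule removes this defect. Paths $z$ that rise quickly to a level near $r$, stay there, and descend quickly to $b$ show that $\inf h\le1-P_m(v_0<a,\ v_\Delta<b)$. Hence, by Theorem \ref{two},
\[
\limsup_{\Delta\to\infty}p^*\le1-F(a)F(b)<1 .
\]

To do better, we use two branches. The first produces the bridge weighted by the probability that an auxiliary path hits it, and costs about $\Delta$. The second produces the bridge weighted by the probability that the auxiliary path misses it. This branch is tried often, but can nearly always be abandoned after a short time.

Fix $s\in(0,\Delta)$ and an integer $n\ge1$. For a path $X$, let $N$ be the smallest $k\ge1$ such that $X_{ks}$ and $X_0$ are on opposite sides of $a$. The second sampler repeats the following \emph{round}, independently, until a path is returned.

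\begin{enumerate}
\item[(1)] Make one trial of Theorem \ref{main} for a $(0,a,s,a)$-bridge. If it is rejected, end the round. Otherwise let $y$ be the end point of its forward path, draw $k$ uniformly from $\{0,1,\dots,n\}$, and go to (2) if $k=0$ and to (3) if $k\ge1$.

\item[(2)] End the round unless $y>a$. Simulate $X^1$ from $a$ on $[0,\Delta]$. Simulate $X^2$ from $b$ until $\bar X$, which is revealed backwards from time $\Delta$, meets $X^1$. End the round if this has not happened when $X^2$ has run for time $\Delta-s$. Otherwise run a new path from $X^1_\Delta$ for time $ns$. If it has $N\le n$, return the splice at the meeting time just found; if not, end the round.

\item[(3)] Run a new path from $y$ for time $(k-1)s$. End the round as soon as this path is on the opposite side of $a$ from $y$ at one of the times $s,2s,\dots,(k-1)s$. Otherwise let $x$ be its final position.

Simulate $Y$ from $x$ and $X^2$ from $b$ side by side, and end the round as soon as they meet in $[0,\Delta-s]$. If they do not, continue $X^2$ to time $\Delta$ and simulate $X^1$ from $a$ on $[0,s]$. Let $A'$ be the event that $X^1$ meets $\bar X$ in $[0,s]$, and that $X^1_s$ is on one side of $a$ while both $\bar X_0$ and $\bar X_s$ are on the other. If $A'$ occurs, return the splice at the first meeting time; if not, end the round.
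\end{enumerate}

The following quantities enter the analysis, but the sampler does not use them:
\[
\kappa=q_s(a,a),\qquad\gamma=P_m(v_0<a<v_s)=P_m(v_0>a>v_s),\qquad\mu(\dd x)=P_x(N\le n)\,m(\dd x).
\]
Here $0<\gamma<\infty$ by Theorem \ref{main}. In the ergodic case, let $R$ be the first meeting time of two independent copies run forwards, one stationary and one started at $b$, and put $e_\Delta=E\min(R,\Delta)$.

\begin{theo}\label{long}
For every diffusion and all $a,b,\Delta,s,n$, the second sampler terminates almost surely and returns an exact $(0,a,\Delta,b)$-bridge. If the diffusion is ergodic, its total simulated time $T$ satisfies
\begin{equation}\label{cost}
ET\le\frac{\Delta+\bigl(4(n+1)s+3e_\Delta\bigr)/\gamma}{q_\Delta(a,b)\,P_m(N\le n)} .
\end{equation}
If $s$ is fixed, $n\to\infty$ and $n=o(\Delta)$, it follows that
\[
ET\le(1+o(1))\Delta\qquad\text{as }\Delta\to\infty .
\]
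If there is a spectral gap and $n=\lceil C\log\Delta\rceil$ with $C$ sufficiently large, then $ET\le\Delta+O(\log\Delta)$.
\end{theo}

In particular, the choice $s=1$, $n=\lceil\log^2\Delta\rceil$ works for all ergodic diffusions at once. We first treat the test $A'$.

\begin{lem}\label{window}
Let $X^1$ and $X^2$ be independent with laws $P_a$ and $P_b$, and let $Z$ be the splice at the first meeting time. Then $P(Z\in\cdot\,,\ A')=\gamma\,Q^\Delta_{a,b}$. Consequently,
\begin{equation}\label{qbound}
q_t(a,x)\le1/\gamma\qquad\text{for all }t\ge s,\ x\in I .
\end{equation}
\end{lem}

\begin{proof}
The part of $\bar X$ on $[s,\Delta]$ has law $\int Q^{\Delta-s}_{w,b}\,m(\dd w)$. Given this part, $\bar X$ on $[0,s]$ is the reversal of a diffusion started at $w=\bar X_s$. Apply Lemma \ref{swap} on $[0,s]$ with end points $a$ and $w$.

If $w>a$, then $A'$ is the event that the paths meet and $V_0>a>V_s$. Every $v$ with $v_0>a>v_s$ meets every path from $a$ to $w$. So on $A'$ the part of $Z$ on $[0,s]$ has conditional law $\gamma Q^s_{a,w}$. The case $w<a$ is symmetric and gives the same constant. The first assertion now follows from (B2). Taking total masses gives (\ref{qbound}) for $t>s$, and continuity gives it for $t=s$.
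\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
In step (1), $y$ is the end point of the path $V$ of Lemma \ref{swap}. Hence
\[
P(\text{the trial is accepted},\ y\in\cdot\,)=\kappa\,P_m(v_0\text{ and }v_s\text{ are on opposite sides of }a,\ v_s\in\cdot\,).
\]
The simulation of $X^1$ in step (2) is therefore reached with probability $\kappa\gamma/(n+1)$. For a given $k\ge1$, the Markov property and reversibility show that step (3) produces a point in $\dd x$ with probability
\begin{multline}\label{kac}
\kappa\,P_m(v_s,\dots,v_{ks}\text{ are all on the opposite side of }a\text{ from }v_0,\ v_{ks}\in\dd x)\\
=\kappa\,P_x(N=k)\,m(\dd x).
\end{multline}
Averaging over $k$, the point $x$ is produced according to the measure $\kappa\mu/(n+1)$.

For a path $z$ on $[0,\Delta]$, define
\[
H(z,x)=P_x(X_t=z_{\Delta-t}\text{ for some }t\le\Delta-s).
\]
Step (2) splices at the last meeting time and requires that this time is at least $s$. The pairs $(X^1,\bar X)$ and $(Z,V)$ have the same meeting times, and $V_\Delta=X^1_\Delta$. By Lemma \ref{swap} and reversibility of $P_m$, step (2) returns a path in $\dd z$ with probability
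\begin{multline*}
\frac{\kappa\gamma}{n+1}\,Q^\Delta_{a,b}(\dd z)\int P_{v_\Delta}(N\le n)\,1\{v\text{ meets }z\text{ in }[s,\Delta]\}\,P_m(\dd v)\\
=\frac{\kappa\gamma}{n+1}\,Q^\Delta_{a,b}(\dd z)\int H(z,x)\,\mu(\dd x).
\end{multline*}
A path returned by step (3) agrees with $\bar X$ on $[s,\Delta]$. Given $x$, $X^1$ and $X^2$, the probability that $Y$ does not end the round is thus $1-H(Z,x)$. By Lemma \ref{window}, step (3) returns a path in $\dd z$ with probability
\[
\frac{\kappa\gamma}{n+1}\,Q^\Delta_{a,b}(\dd z)\int\bigl(1-H(z,x)\bigr)\,\mu(\dd x).
\]
The sum of the two contributions is
\begin{equation}\label{round}
\frac{\kappa\gamma\,\mu(I)}{n+1}\,Q^\Delta_{a,b}(\dd z),
\end{equation}
where $2\gamma\le\mu(I)=P_m(N\le n)\le2n\gamma$. This is a positive multiple of the bridge law, which proves termination and exactness.

Now let the diffusion be ergodic. We bound the expected cost of one round. Step (1) costs $2s$.

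In step (2), the first and the last path together cost $\Delta+ns$. For $t<\Delta-s$, the part of $X^1$ on $[\Delta-t,\Delta]$ has a density at most $1/\gamma$ with respect to $P_m$, by (\ref{qbound}). By reversibility, $X^2$ therefore runs longer than $t$ with probability at most $P(R>t)/\gamma$. So step (2) contributes at most $\kappa\gamma(\Delta+ns+e_\Delta/\gamma)/(n+1)$.

In step (3), for given $k$, the $j$th block of length $s$ of the first path is simulated with probability at most $\kappa P_m(N=j)$, by (\ref{kac}). This path thus contributes at most $\kappa ns/(n+1)$. Since $\mu\le m$, the remainder of step (3) contributes at most $2\kappa(e_\Delta+s)/(n+1)$.

We have $\gamma\le1$, and $\kappa=\int q_{s/2}(a,x)^2\,m(\dd x)\ge1$. The expected cost of a round is therefore at most
\[
\frac{\kappa}{n+1}\bigl(\gamma\Delta+4(n+1)s+3e_\Delta\bigr).
\]
By Wald's identity, $ET$ is the expected cost of a round divided by the total mass of (\ref{round}). This gives (\ref{cost}).

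It remains to estimate $e_\Delta$ and $P_m(N>n)$. Put $\psi(x,x')=\sgn(x-x')$. Two independent copies are exchangeable after they meet. So if they start at $x\ne x'$, the probability that they have not met by time $t$ is
\begin{equation}\label{nomeet}
\psi(x,x')\,(\Pi_t\otimes\Pi_t)\psi(x,x').
\end{equation}
This tends to zero by (\ref{qlim}) and Scheff\'e's lemma, because $\psi$ has mean zero under $m\otimes m$. Hence $R<\infty$ almost surely and $e_\Delta=o(\Delta)$. The stationary sequence $(v_{ks})$ is mixing by (\ref{qlim}), so $P_m(N>n)\to0$. Inserting these facts in (\ref{cost}) gives $ET\le(1+o(1))\Delta$.

Suppose finally that there is a spectral gap $\lambda$. Then $\Pi_t\otimes\Pi_t$ has the same gap, so the integral of (\ref{nomeet}) with respect to $m\otimes m$ is at most $e^{-\lambda t}$. The function $q_1(b,\cdot)$ is bounded, by Lemma \ref{window} with $b$ in place of $a$. The Markov property at time $1$ then gives $P(R>t)=O(e^{-\lambda t})$, and so $e_\Delta=O(1)$. Let $J$ be either side of $a$. For $f$ supported in $J$ we have $(\int f\,\dd m)^2\le m(J)\|f\|^2$, and hence
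\[
0\le\langle f,\Pi_sf\rangle\le\bigl(m(J)+e^{-\lambda s}(1-m(J))\bigr)\|f\|^2 .
\]
Thus $1_J\Pi_s1_J$ has norm less than one, and $P_m(N>n)=\sum_J\langle1_J,(1_J\Pi_s1_J)^n1_J\rangle$ decreases geometrically. For large $C$ it is $O(1/\Delta)$, and the last assertion follows from (\ref{cost}).
\end{proof}

\begin{remark}
If draws from the stationary distribution are available, as they are assumed to be in \cite{BMS,JPRS}, the logarithm can be removed. Replace step (1) by a fair coin. On heads, simulate a stationary path on $[0,s]$, and if $X_0<a<X_s$, carry out step (2) without the tests on $y$ and $N$. On tails, draw $x$ from $m$ and carry out the second part of step (3). The calculation above, with $\mu=m$, shows that a round returns $\frac12\gamma Q^\Delta_{a,b}$ and has expected cost at most $\frac12(\gamma\Delta+3e_\Delta+3s)$. With a spectral gap this gives $ET\le\Delta+O(1)$.
\end{remark}

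\subsection{Lower bounds}\label{sec24}

A \emph{path-based sampler} receives $a$, $b$ and $\Delta$ and works in an almost surely finite number of stages. At each stage it chooses finitely many starting points and observes independent paths of the diffusion from them up to a bounded stopping time. Its choices may depend on earlier observations and on its own random numbers. Its output may be any measurable function of all this, and need not be pieced together from the observed paths. The sampler is \emph{exact} if the same procedure returns a bridge for every diffusion of Section \ref{sec21}. Both of our samplers are of this kind. As before, $T$ is the total length of the observed paths.

Let $B$ and $\tilde B$ be the bridge laws for the drifts $\alpha$ and $\alpha+\sigma g$, where $g$ is bounded, and let $\KL$ denote Kullback--Leibler divergence. By Girsanov's theorem and optional stopping, the conditional divergence of one stage is $\frac12E\int g^2(X_t)\,\dd t$, summed over the paths of that stage. The chain rule bounds the divergence of the whole record by $\frac12\sup g^2\,ET$. The output is a function of the record, so every exact path-based sampler satisfies
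\begin{equation}\label{kl}
\KL(B\,\|\,\tilde B)\le\tfrac12\sup g^2\;ET ,
\end{equation}
where the expectation is taken under the drift $\alpha$.

\begin{theo}\label{lower}
The following statements hold for every exact path-based sampler.
\begin{enumerate}
\item[(i)] For every ergodic diffusion and all $a,b$, we have $\liminf_{\Delta\to\infty}ET/\Delta\ge1$.
\item[(ii)] For $\dd X_t=\dd t+\dd W_t$ and $a=b=0$, we have $ET\ge\Delta^2/5$ for all large $\Delta$.
\item[(iii)] There is a null recurrent diffusion, with $\sigma=1$ and a smooth bounded drift, for which $\limsup_{\Delta\to\infty}ET/\Delta=\infty$ when $a=b=0$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Let $g$ be smooth with compact support and $0\le g\le1$. The drift $\alpha+\sigma g$ changes the speed density by a bounded factor, so it also defines an ergodic diffusion. Let $\tilde P_a$ be its law, and let
\[
D_t=\exp\Bigl(\int_0^tg(X_u)\,\dd W_u-\frac12\int_0^tg^2(X_u)\,\dd u\Bigr)
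\]
be the density of $\tilde P_a$ with respect to $P_a$ up to time $t$. By the ergodic theorem, $t^{-1}\log D_t\to-\frac12\int g^2\,\dd m$ in $P_a$-probability. For $0<\eta<\frac12\int g^2\,\dd m$, the event $\mathcal E=\{D_{\Delta-1}\le e^{-\eta\Delta}\}$ therefore satisfies $P_a(\mathcal E)\to1$ and $\tilde P_a(\mathcal E)\le e^{-\eta\Delta}$.

Up to time $\Delta-1$, the law $B$ has density $q_1(X_{\Delta-1},b)/q_\Delta(a,b)$ with respect to $P_a$. By Lemma \ref{window} and (\ref{qlim}), this density is bounded uniformly for large $\Delta$. The same is true of $\tilde B$ and $\tilde P_a$. Hence $B(\mathcal E)\to1$ and $\tilde B(\mathcal E)=O(e^{-\eta\Delta})$, so that
\[
\KL(B\,\|\,\tilde B)\ge B(\mathcal E)\log\frac1{\tilde B(\mathcal E)}-\log2\ge(\eta-o(1))\Delta .
\]
By (\ref{kl}), $\liminf ET/\Delta\ge2\eta$. We can choose $g$ and $\eta$ with $2\eta$ arbitrarily close to $1$.

(ii) Let $\sigma=1$, and let $\alpha$ and $\alpha'$ be bounded and continuous. Write $p_t$ for the transition density with respect to Lebesgue measure, and $B^0$ for the law of the Brownian bridge from $0$ to $0$ on $[0,\Delta]$. Girsanov's theorem gives
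\begin{equation}\label{gir}
p_\Delta(0,0)\,B(\dd z)=\frac1{\sqrt{2\pi\Delta}}\exp\Bigl(-\int_0^\Delta U(z_t)\,\dd t\Bigr)B^0(\dd z),\qquad U=\tfrac12(\alpha^2+\alpha').
\end{equation}
For $\alpha=1$ we have $B=B^0$. Take $g=\Delta^{-1}\tanh$. Then $\dd\tilde B/\dd B^0$ is proportional to
\[
\exp\Bigl(-\frac1\Delta\int_0^\Delta\bigl(\tanh z_t+\tfrac12\cosh^{-2}z_t\bigr)\dd t+O(1/\Delta)\Bigr).
\]
Let $\Lambda$ be the fraction of time that $z$ is positive. By L\'evy's theorem, $\Lambda$ is uniformly distributed under $B^0$. The exponent above is bounded, and by Brownian scaling its difference from $1-2\Lambda$ tends to zero in probability. Consequently,
\[
\tilde B(\Lambda<\tfrac12)\to\frac{\int_0^{1/2}e^{1-2x}\,\dd x}{\int_0^1e^{1-2x}\,\dd x}=\frac e{e+1}>0.73,
\]
whereas $B(\Lambda<\frac12)=\frac12$. Pinsker's inequality and (\ref{kl}) give $ET\ge4(0.23)^2\Delta^2>\Delta^2/5$ for large $\Delta$.

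(iii) Let $\mathcal D$ be the set of smooth odd drifts with $|\alpha'|\le1$ and with $0\le\alpha\le1$ on $[0,\infty)$. Put $w(x)=\exp(2\int_0^x\alpha)$. Suppose first that $\alpha\in\mathcal D$ equals a constant $\beta>0$ on $[L,\infty)$, where $\beta L\le\frac12$. Choose a smooth function $\chi$ with $0\le\chi'\le\beta/4$, which is $0$ on $(-\infty,L]$ and $1$ on some interval $[L',\infty)$. Let $0<\varepsilon<\beta$, and use a tilde for quantities that belong to the drift $\alpha-\varepsilon\chi$. Then
\[
\tilde U-U=-\varepsilon\beta\chi+\tfrac12\varepsilon^2\chi^2-\tfrac12\varepsilon\chi'\ge-\tfrac98\,\varepsilon\beta\,1_{(0,\infty)} .
\]
By symmetry, the expected time above zero under $B$ is $\Delta/2$. So (\ref{gir}) gives
\begin{equation}\label{kl3}
\KL(B\,\|\,\tilde B)\ge-\tfrac9{16}\,\varepsilon\beta\Delta+\log\tilde p_\Delta(0,0)-\log p_\Delta(0,0).
\end{equation}
The function $\tilde U$ is bounded and equals $\frac12(\beta-\varepsilon)^2$ on $[L',\infty)$. The Brownian bridge stays above $L'$ during $[1,\Delta-1]$ with probability at least a constant times $1/\Delta$. Hence, by (\ref{gir}),
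\[
\log\tilde p_\Delta(0,0)\ge-\tfrac12(\beta-\varepsilon)^2\Delta-O(\log\Delta).
\]

To bound $p_\Delta(0,0)$ from above, let $f$ be the even solution of $\frac12f''+\alpha f'=-\frac12\beta^2f$ with $f(0)=1$. We have $(wf')'=-\beta^2wf$, and $w$ is non-decreasing on $[0,\infty)$. So $0\ge f'(x)\ge-\beta^2x$ as long as $f$ is positive on $[0,x]$. It follows that $f\ge\frac34$ on $[0,L]$ and that $f'(L)+\beta f(L)>0$. For $x\ge L$,
\[
f(x)=\bigl(f(L)+(f'(L)+\beta f(L))(x-L)\bigr)e^{-\beta(x-L)},
\]
and therefore $f(x)\ge\frac34e^{-\beta|x|}$ for all $x$. The process $e^{\beta^2t/2}f(X_t)$ is a positive local martingale, so $E_0f(X_t)\le e^{-\beta^2t/2}$. By Girsanov's theorem, $p_1(x,0)\le e^{-x^2/2+|x|+1/2}$, which is at most a constant times $f(x)$. Hence
\[
p_\Delta(0,0)=E_0\,p_1(X_{\Delta-1},0)=O(e^{-\beta^2\Delta/2}).
\]
Inserting both bounds in (\ref{kl3}), we find that
\begin{equation}\label{superlin}
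\liminf_{\Delta\to\infty}\frac{2\KL(B\,\|\,\tilde B)}{\varepsilon^2\Delta}\ge\frac{7\beta}{8\varepsilon}-1,
\end{equation}
which is arbitrarily large for small $\varepsilon$.

We now build a recurrent drift by induction, starting with $\alpha=0$ on $[0,x_0]=[0,1]$. Suppose that $\alpha$ has been fixed on $[0,x_{j-1}]$. Staying within $\mathcal D$, continue it down to zero, and keep it at zero until the scale function $\int_0^x1/w$ has increased by $1$. Let $L$ lie two units further on. Let the drift rise to a value $0<\beta\le1/(2L)$ at $L$, and provisionally keep it equal to $\beta$ from there. By (\ref{superlin}), we can choose $\varepsilon$, $\chi$ and $\Delta_j\ge j$ such that
\begin{equation}\label{stage}
2\KL(B\,\|\,\tilde B)>j\,\varepsilon^2\Delta_j\qquad\text{for }\Delta=\Delta_j .
\end{equation}
The functions $U$ and $\tilde U$ are bounded uniformly over $\mathcal D$. By (\ref{gir}) and bounded convergence, there is thus an $x_j>L$ such that (\ref{stage}) holds, with the same $\varepsilon$ and $\chi$, for every drift in $\mathcal D$ that agrees with the provisional one on $[0,x_j]$. Fix $\alpha$ on this interval.

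The resulting drift has a scale function that is unbounded in both directions, and its speed density is $w\ge1$. The diffusion is therefore null recurrent. By (\ref{kl}) and (\ref{stage}), $ET>j\Delta_j$ for $\Delta=\Delta_j$.
\end{proof}

Theorems \ref{long} and \ref{lower}(i) together show that, for every ergodic diffusion and every pair of end points, the optimal cost of an exact path-based sampler is asymptotic to $\Delta$. The lower bounds do not apply to methods that evaluate the coefficients, such as those of \cite{BPR6,BPR8,BJL}.

\section{Examples}\label{sec3}

\subsection{The Brownian bridge}

Brownian motion has an infinite speed measure and is not covered by \cite{BS,BMS}. With $m$ equal to Lebesgue measure, $c_\Delta(a,b)=E|W_\Delta-(b-a)|$. Let $d=|b-a|/\sqrt\Delta$, and let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Then (\ref{acc}) becomes
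\[
P(A)=\varphi(d)\bigl(2\varphi(d)+d\,(2\Phi(d)-1)\bigr).
\]
For $a=b$ this equals $1/\pi$ for every $\Delta$. For any fixed end points, the cost of the first sampler is asymptotic to $2\pi\Delta$. Thus linear cost is attainable for some null recurrent diffusions, although by Theorem \ref{lower}(iii) not for all of them.

\subsection{The Ornstein--Uhlenbeck bridge}

Let $\dd X_t=-\vartheta X_t\,\dd t+\sigma\,\dd W_t$ with $\vartheta>0$, and put $\rho=e^{-\vartheta\Delta}$. Then $q_\Delta(0,0)=(1-\rho^2)^{-1/2}$. Two centred jointly normal variables with correlation $\rho$ have opposite signs with probability $\pi^{-1}\arccos\rho$. So for $a=b=0$,
\[
P(A)=\frac{\arccos\rho}{\pi\sqrt{1-\rho^2}},
\]
which increases from $1/\pi$ to $1/2$ as $\Delta$ goes from $0$ to $\infty$. For the values $\vartheta=0.5$ and $\Delta=1$ used in \cite{BS}, it equals $0.37$. The acceptance probability reported there for the approximate bridge is $0.83$.

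\section{Likelihood inference for discretely observed diffusions}\label{sec4}

In a Monte Carlo EM-algorithm or a Gibbs sampler, one bridge is needed for each pair of consecutive observations. Theorem \ref{main} supplies independent exact draws, so there is no burn-in in this step. The relevant cost is now an average over the end points that occur in the data. At the true parameter value, this average has a bound that depends only on $\lambda\Delta$.

\begin{prop}
Let the diffusion be ergodic with spectral gap $\lambda$, and let $(a,b)$ be distributed as $(X_0,X_\Delta)$ for the stationary process. The expected number of trials used by the first sampler, averaged over $(a,b)$, is at most
\[
\frac{\pi^2}{4(1-e^{-\lambda\Delta})} .
\]
\end{prop}

\begin{proof}
The law of $(a,b)$ is $q_\Delta(a,b)\,m(\dd a)m(\dd b)$. By (\ref{acc}), the average is therefore equal to $\iint c_\Delta(a,b)^{-1}m(\dd a)m(\dd b)$. Put $x=F(a)$ and $y=F(b)$. Then
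\[
c_\Delta(a,b)=x+y-2xy-2\operatorname{Cov}\bigl(1\{X_0<a\},1\{X_\Delta<b\}\bigr).
\]
The covariance is at most $e^{-\lambda\Delta}\sqrt{x(1-x)y(1-y)}\le\frac12e^{-\lambda\Delta}(x+y-2xy)$. Hence $c_\Delta(a,b)\ge(1-e^{-\lambda\Delta})(x+y-2xy)$. Under $m\otimes m$, the variables $x$ and $y$ are independent and uniform. The substitution $x'=1-2x$, $y'=1-2y$ gives
\[
\int_0^1\!\!\int_0^1\frac{\dd x\,\dd y}{x+y-2xy}=\frac12\int_{-1}^1\!\int_{-1}^1\frac{\dd x'\,\dd y'}{1-x'y'}=2\sum_{j\ge0}\frac1{(2j+1)^2}=\frac{\pi^2}4 .\qedhere
\]
\end{proof}

For widely spaced observations, about $2.5$ trials per exact bridge thus suffice on average, whatever the model.

\section{Conclusion}\label{sec5}

A comparison of end points turns the spliced path of Bladt and S{\o}rensen into an exact bridge, with no condition on the speed measure and within a factor two of the best possible acceptance probability. A two-branch version reduces the cost for every ergodic diffusion to $(1+o(1))\Delta$, which is optimal among exact path-based samplers.

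Some questions remain. Our asymptotic results are for fixed end points, and both samplers are slow for bridges with a very small value of $q_\Delta(a,b)$. We have not determined the optimal second-order term in the ergodic case, nor the optimal order of the cost for a general non-ergodic diffusion. Finally, the end point test relies on the intermediate value theorem, and we do not know an analogue in higher dimensions.

\begin{thebibliography}{99}

\bibitem{BPR6} Beskos, A., Papaspiliopoulos, O. and Roberts, G.O. (2006). Retrospective exact simulation of diffusion sample paths with applications. \emph{Bernoulli} \textbf{12} 1077--1098.

\bibitem{BPR8} Beskos, A., Papaspiliopoulos, O. and Roberts, G.O. (2008). A factorisation of diffusion measure and finite sample path constructions. \emph{Methodol. Comput. Appl. Probab.} \textbf{10} 85--104.

\bibitem{BFS} Bladt, M., Finch, S. and S{\o}rensen, M. (2016). Simulation of multivariate diffusion bridges. \emph{J. R. Stat. Soc. Ser. B} \textbf{78} 343--369.

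\bibitem{BMS} Bladt, M., Mider, M. and S{\o}rensen, M. (2021). Corrigendum to ``Simple simulation of diffusion bridges with application to likelihood inference for diffusions''. \emph{Bernoulli} \textbf{27} 218--220.

\bibitem{BS} Bladt, M. and S{\o}rensen, M. (2014). Simple simulation of diffusion bridges with application to likelihood inference for diffusions. \emph{Bernoulli} \textbf{20} 645--675.

\bibitem{BJL} Blanchet, J., Jin, J. and Liu, H. (2026). Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.

\bibitem{BoSa} Borodin, A.N. and Salminen, P. (2002). \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed. Basel: Birkh\"auser.

\bibitem{FPY} Fitzsimmons, P., Pitman, J. and Yor, M. (1993). Markovian bridges: construction, Palm interpretation, and splicing. In \emph{Seminar on Stochastic Processes, 1992} 101--134. Boston: Birkh\"auser.

\bibitem{GLR} Gon\c{c}alves, F.B., {\L}atuszy\'nski, K. and Roberts, G.O. (2017). Barker's algorithm for Bayesian inference with intractable likelihoods. \emph{Braz. J. Probab. Stat.} \textbf{31} 732--745.

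\bibitem{IM} It\^o, K. and McKean, H.P. (1965). \emph{Diffusion Processes and Their Sample Paths}. Berlin: Springer.

\bibitem{JPRS} Jenkins, P.A., Pollock, M., Roberts, G.O. and S{\o}rensen, M. Simulating bridges using confluent diffusions. arXiv:1903.10184.

\bibitem{Kac} Kac, M. (1947). On the notion of recurrence in discrete stochastic processes. \emph{Bull. Amer. Math. Soc.} \textbf{53} 1002--1010.

\bibitem{KM} Karlin, S. and McGregor, J. (1959). Coincidence probabilities. \emph{Pacific J. Math.} \textbf{9} 1141--1164.

\bibitem{KCG} Kaufmann, E., Capp\'e, O. and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. \emph{J. Mach. Learn. Res.} \textbf{17}(1) 1--42.

\bibitem{PS} Peres, Y. and Sousi, P. (2012). An isoperimetric inequality for the Wiener sausage. \emph{Geom. Funct. Anal.} \textbf{22} 1000--1014.

\bibitem{RS} Roberts, G.O. and Stramer, O. (2001). On inference for partially observed nonlinear diffusion models using the Metropolis--Hastings algorithm. \emph{Biometrika} \textbf{88} 603--621.

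\end{thebibliography}

\end{document}
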